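\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\C{{\mathbf{C}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\eps{\varepsilon}
\newcommand\rank{\operatorname{rank}}
\newcommand\Det{\operatorname{Det}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{On the singularity of random matrices with a regular support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n\times n$ matrix whose independent entries are non-degenerate on the edges of a $d$-regular bipartite graph, and arbitrary elsewhere, is singular with probability at most $e^{-cd}$, provided that the graph is $C\log n$-edge-connected or that $d\ge C\sqrt n$. Both conditions are optimal up to the value of $C$.
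\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be an $n\times n$ random matrix with independent complex entries, where $n\ge2$. We measure the randomness of an entry $\xi$ by its largest atom
$$Q(\xi):=\sup_x\P(\xi=x).$$

When every entry is random, the invertibility of $A$ is well understood. For random signs, Koml\'os \cite{Kom} showed that $\P(\Det A=0)=o(1)$. Kahn, Koml\'os and Szemer\'edi \cite{KKS} obtained an exponential bound, and Tikhomirov \cite{Tik1} found the correct rate $(1/2+o(1))^n$. Exponential bounds are also known whenever $Q(a_{ij})\le1-\eta$ for all $i,j$ and a fixed $\eta>0$; see \cite{BVW,HKS}.

The picture is far less complete when the random entries occupy a prescribed sparse set of positions. We regard this set as a bipartite graph $G$ between rows and columns. The basic case is that of a $d$-regular $G$, which includes periodic band matrices. Such a graph has a perfect matching, so continuous entries give an invertible matrix almost surely. For discrete entries, it has been an open problem to decide what $G$ must satisfy.

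The earlier results ask for special structure. Cook treated random signs on supports with strong expansion properties \cite{Cook1}, and also dense structured matrices \cite{Cook2}, with polynomial bounds on the failure probability. Block band matrices of width $n^{1-c}$ were handled in \cite{JJLO}. Han \cite{Han1} proved invertibility for a class of band matrices of width $n^\alpha$ with $\alpha>2/3$; see also \cite{Han2}. The least singular value bounds of \cite{RZ,Tik2} allow more general supports but need entries with a density. There has also been rapid progress on the circular law for these models \cite{Han3,HS}, but that law does not decide whether $A$ itself is invertible.

\vskip2mm

The purpose of this paper is to show that no structure is needed beyond a little connectivity, and that none at all is needed once $d$ is of order $\sqrt n$.

\begin{theorem}\label{main}
For every $0<\eta<1$ there are $c,C>0$ with the following property. Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side. Let $A$ have independent entries, with $Q(a_{ij})\le1-\eta$ whenever $ij$ is an edge of $G$.
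\begin{itemize}
\item[(i)] If each component of $G$ is $C\log n$-edge-connected, then
$$\P(\Det A=0)\le e^{-cd}.$$
\item[(ii)] If $d\ge C\log n$, then
$$\P(\rank A<n-Cn/d^2)\le e^{-cd}.$$
In particular, $\P(\Det A=0)\le e^{-cd}$ if also $d>\sqrt{Cn}$.
\end{itemize}
\end{theorem}

Nothing is assumed about the entries outside $G$; they may be zero, or any other constants. We will deduce Theorem \ref{main} from a weighted version.

A \emph{profile of degree $d$} is an $n\times n$ array of numbers $p_{ij}\in[0,1]$ whose rows and columns all sum to $d$. We say that $A$ \emph{has profile $p$} if its entries are independent and $Q(a_{ij})\le1-p_{ij}$ for all $i,j$. We view $p$ as a weighted bipartite graph on $2n$ vertices, and write $\partial W$ for the total weight of the edges leaving a vertex set $W$. A non-empty set $W$ is \emph{$\kappa$-light} if $\partial W<\kappa$. Let $r(\kappa)$ be the largest number of pairwise disjoint $\kappa$-light sets. Thus $r(\kappa)=1$ exactly when $p$ is $\kappa$-edge-connected.

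\begin{theorem}\label{weighted}
There are absolute constants $c,C>0$ such that the following holds. Let $A$ have a profile $p$ of degree $d$, and let $C\log n\le\kappa\le d$.
\begin{itemize}
\item[(a)] For every integer $t\ge1$,
$$\P(\rank A\le n-t)\le e^{-cd}+2^{r(\kappa)}e^{-cdt}.$$
\item[(b)] If each component of $p$ is $\kappa$-edge-connected, then $\P(\Det A=0)\le e^{-cd}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{sharp}
Theorem \ref{main} is sharp in each of its parameters. A random signing of a disjoint union of copies of $K_{d,d}$ is singular with probability at least $2^{-d}$. In Section \ref{examples} we give examples, with entries uniform on $\{0,1\}$, showing the following.
\begin{itemize}
\item Edge-connectivity $(\frac14+o(1))\log_2n$ is compatible with singularity probability $1-o(1)$, even when $d=n^{1/4+o(1)}$.
\item There are graphs with $\sqrt n/d$ tending to infinity arbitrarily slowly for which the singularity probability is $e^{-o(d)}$.
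\item There are graphs with $d=\Theta(\sqrt{n/\log n})$ for which it is $1-o(1)$.
\end{itemize}
\end{remark}

\begin{remark}
A connected vertex-transitive graph of degree $d$ is $d$-edge-connected \cite{Mad}. Hence (i) applies to the support $\{(i,j):j-i\in D\}$ for \emph{any} subset $D$ of an abelian group of order $n$ with $|D|\ge C\log n$. This covers periodic band matrices of any shape and dimension, down to the optimal width. If the rows and columns can be tiled by full square blocks of the support, the conclusion also follows from the dense case \cite{HKS} by taking Schur complements. The substance of the theorem lies in the remaining supports, which need not contain even one $2\times2$ block.
\end{remark}

\begin{remark}
Theorem \ref{weighted} also covers sparse entries. Keep each edge of a $\kappa$-edge-connected regular bipartite graph independently with probability $q\le1/2$. The resulting $0/1$ matrix is invertible with probability $1-o(1)$ once $q\kappa\ge C\log n$. For the complete bipartite graph the exact threshold is known \cite{BR}.
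\end{remark}

\begin{remark}
We prove a lower bound for $|\Det A|$ in Corollary \ref{magnitude}, but we do not obtain polynomial bounds on the least singular value. Our examples use an atom at zero. We do not know whether connectivity can be dropped from (i) when the entries are random signs.
\end{remark}

The usual proofs of invertibility classify the vectors normal to $n-1$ rows, and this is hard to do when the geometry of the support is unknown. We use instead the idea by which Tao and Vu \cite{TV} bounded the permanent of a random sign matrix. One exposes the rows in turn and passes from a non-zero minor to one of its many independent children. Run on the whole matrix, this process fails with constant probability near the end, when few children are left. We therefore first show that, without making singularity less likely, all but a small proportion of the rows can be replaced by rows with Gaussian non-zero entries. The process is then needed only for the remaining rows, and it can be steered so that children never become scarce.

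The replacement step descends from the comparison with lazy random walks in \cite{Hal,KKS}, and we follow \cite{HKS} in deriving it from Kesten's inequality. Our union bound over cuts is modelled on the work of Goel, Kapralov and Khanna \cite{GKK} on perfect matchings in random subgraphs of regular graphs. The examples adapt a construction from the same paper (see also \cite{GLS}).

\vskip2mm

Section \ref{tools} collects the tools. Section \ref{reductions} reduces the theorems to three propositions, which are proved in Sections \ref{replace-sec}--\ref{cut-sec}. The last two sections treat the size of the determinant and the examples.

\section{Probabilistic and combinatorial tools}\label{tools}

We begin with Kesten's refinement of the Littlewood--Offord--Erd\H{o}s inequality (\cite[Theorem 2]{Kes}, in the form used in \cite{HKS}).

\begin{lemma}[Kesten]\label{kesten}
There is an absolute constant $C_0$ such that, if $0<q<1$ and $Z_1,\dots,Z_K$ are independent real random variables with $Q(Z_i)\le q$, then
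$$Q(Z_1+\dots+Z_K)\le\frac{C_0\,q}{\sqrt{(1-q)K}}.$$
\end{lemma}

By a \emph{walk of rate $u$} we mean the sum of a Poisson$(u)$ number of iid steps, each symmetric and almost surely non-zero.

\begin{lemma}\label{walk}
A walk $Z$ of rate $u$ satisfies $Q(Z)\le(1+e^{-u})/2$. In particular, $Q(Z)\le1-u/4\le e^{-u/4}$ when $u\le1$.
\end{lemma}

\begin{proof}
With probability $1-e^{-u}$ there is at least one step. In that case we condition on the other steps, and note that the first step has no atom larger than $1/2$. The second claim holds because $1-e^{-u}\ge u/2$ on $[0,1]$.
\end{proof}

Next is Rado's theorem on independent transversals, in its defect form \cite{Rado,Per}. Write $e_1,\dots,e_n$ for the standard basis of $\C^n$, and $\C^S$ for the span of the $e_j$ with $j\in S$.

\begin{lemma}[Rado]\label{rado}
Let $H$ be a subspace of $\C^n$, and let $(N_i)_{i\in I}$ be a finite family of subsets of $[n]$. Choose at most one index $j$ from each $N_i$, and adjoin the corresponding vectors $e_j$ to $H$. The largest dimension that can be reached in this way is
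$$\min_{U\subset I}\Big(\dim\big(H+\C^{N(U)}\big)+|I\setminus U|\Big),\qquad N(U):=\bigcup_{i\in U}N_i.$$
\end{lemma}

The last tool is the cut counting theorem of Karger and Stein \cite{KS}.

\begin{lemma}[Karger--Stein]\label{karger}
Suppose that every cut of a weighted graph on $N$ vertices has weight at least $\kappa>0$. Then for each integer $s\ge1$ there are at most $N^{2s}$ cuts of weight at most $s\kappa$.
\end{lemma}

\section{Preliminary reductions}\label{reductions}

Fix $\eps:=2^{-10}$ and a matrix $A$ with a profile $p$ of degree $d$. For a set $I$ of rows and a set $J$ of columns, put $p(I,J):=\sum_{i\in I,j\in J}p_{ij}$, and write $B_{I,J}$ for the corresponding submatrix of a matrix $B$.

The first proposition trades $A$ for a matrix in which most rows are generic.

\begin{proposition}[Replacing the rows]\label{replace}
There is an absolute constant $0<\delta<1$ for which one can find a random matrix $Y=(y_{ij})$, with independent entries satisfying $Q(y_{ij})\le e^{-\delta p_{ij}}$, that has the following property. Form a matrix $B=(b_{ij})$ by these rules, all choices being independent of each other and of $Y$.
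\begin{itemize}
\item Each row is put into a set $L$ with probability $\eps$.
\item If $i\in L$, then $b_{ij}=y_{ij}$ for all $j$.
\item If $i\notin L$, then $b_{ij}$ is zero with probability $e^{-\delta p_{ij}}$, and is a standard Gaussian otherwise.
\end{itemize}
Then $\P(\rank A\le k)\le\P(\rank B\le k)$ for every $k$.
\end{proposition}

\noindent This is proved in Section \ref{replace-sec}.

Call a set $L$ of rows \emph{thin} if $p(L,j)\le2\eps d$ for every column $j$. Given $L$ and a set $T$ of columns, we split $L$ into
\begin{equation}\label{split}
L_0:=\{i\in L:p(i,T)<d/4\},\qquad L_1:=L\setminus L_0.
\end{equation}
The second proposition is the heart of the argument. It says that every row of $L_1$ contributes to the rank of $Y_{L,T}$, and that the rows of $L_0$ together contribute more than their weight suggests.

\begin{proposition}[Growing a non-zero minor]\label{grow}
Suppose that $d\ge C\log n$ for a sufficiently large absolute constant $C$. Let $L$ be a fixed thin set of rows and $T$ a fixed set of columns. Then for every real $u$,
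$$\P\Big(\rank Y_{L,T}\le|L_1|+\frac{3\,p(L_0,T)}{2d}-\frac12-u\Big)\le2e^{-\delta du/32}.$$
\end{proposition}

\noindent The proof occupies Section \ref{grow-sec}. The third proposition is deterministic.

\begin{proposition}[Counting small cuts]\label{count}
For every $\kappa>0$ and integer $s\ge1$, at most $2^{r(\kappa)+1}(2n)^{4s}$ vertex sets $W$ satisfy $\partial W\le s\kappa$.
\end{proposition}

\noindent This is proved in Section \ref{cut-sec}. We now assemble the three propositions.

\begin{proof}[Proof of Theorem \ref{weighted}(a)]
By Proposition \ref{replace} we may work with $B$. Each $p(L,j)$ is a sum of independent variables in $[0,1]$ with total mean $\eps d$. By Chernoff's inequality, $L$ is thin except with probability
\begin{equation}\label{notthin}
ne^{-\eps d/3}\le e^{-\eps d/6}.
\end{equation}
From now on we condition on a thin $L$.

We first identify what can make the rank small. Let $H$ be the span of the rows in $L$, and let $N_i$ be the support of row $i$ for $i\notin L$. Condition for a moment on $Y$ and on these supports. The minors of $B$ are then polynomials in the Gaussian entries. Almost surely, therefore, $\rank B$ is at least the rank obtained from any particular assignment of values to those entries. We may assign values so that row $i$ becomes zero, or any $e_j$ with $j\in N_i$.

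Consequently, if $\rank B\le n-t$, then almost surely Lemma \ref{rado} supplies a set $U$ of rows outside $L$ such that, with $S:=N(U)$ and $T:=[n]\setminus S$,
$$|S|+\rank Y_{L,T}+(n-|L|-|U|)\le n-t.$$
For an arbitrary set $U$ of rows outside $L$ and an arbitrary set $S$ of columns with complement $T$, let $E_{U,S}$ be the event that
$$B_{U,T}=0\quad\hbox{and}\quad\rank Y_{L,T}\le|L|+|U|-|S|-t.$$
We have shown that $\rank B\le n-t$ almost surely forces one of the events $E_{U,S}$.

Fix $U$ and $S$, define $L_0,L_1$ by \eqref{split}, and put
$$\alpha:=p(U,T),\qquad\beta:=p(L_0,T),\qquad\gamma:=p\big([n]\setminus(U\cup L_0),S\big).$$
Let $W$ consist of the rows in $U\cup L_0$ and the columns in $S$. Then $\partial W=\alpha+\beta+\gamma$, and $W$ determines the pair $(U,S)$. Since all row and column sums of $p$ equal $d$,
$$d\,(|U|+|L_0|-|S|)=\alpha+\beta-\gamma.$$
The rank condition in $E_{U,S}$ is thus the event of Proposition \ref{grow} with
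$$u=t-\frac12+\frac{\beta/2+\gamma-\alpha}{d}.$$
The condition $B_{U,T}=0$ is independent of it and has probability $e^{-\delta\alpha}$. Hence
$$\P(E_{U,S})\le2\exp\Big(-\delta\alpha-\frac{\delta}{32}\Big(\frac{dt}2+\frac\beta2+\gamma-\alpha\Big)\Big)\le2\exp\Big(-\frac{\delta}{64}(dt+\partial W)\Big).$$

We sum this over $W$, grouping the sets with $(s-1)\kappa\le\partial W<s\kappa$. For large $C$ we have $(2n)^4e^{-\delta\kappa/64}\le1/2$ and $8(2n)^4\le e^{\delta d/128}$. Proposition \ref{count} then gives
$$\sum_{U,S}\P(E_{U,S})\le2e^{-\delta dt/64}\sum_{s\ge1}2^{r(\kappa)+1}(2n)^{4s}e^{-\delta(s-1)\kappa/64}\le2^{r(\kappa)}e^{-\delta dt/128}.$$
Together with \eqref{notthin}, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}(b)]
Each component of $p$ has equally many rows and columns. After permuting rows and columns, we may assume that $p$ is block diagonal, with one block for each component. Let $A_k$ be the $k$-th diagonal block of $A$, and let $A_{\le k}$ be the square submatrix spanned by the first $k$ blocks.

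Condition on all entries outside $A_k$, and suppose that $A_{\le k-1}$ is invertible. By the Schur complement formula, $A_{\le k}$ is singular exactly when $A_k+M$ is, for a certain fixed matrix $M$. The matrix $A_k+M$ has a $\kappa$-edge-connected profile of degree $d$. By (a) with $t=1$, it is singular with probability at most $3e^{-cd}$. Summing over $k$ gives $\P(\Det A=0)\le3ne^{-cd}$, and (b) follows after adjusting the constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p_{ij}=\eta$ on the edges of $G$ and $p_{ij}=0$ elsewhere. This is a profile of degree $d':=\eta d$, and (i) follows at once from Theorem \ref{weighted}(b).

For (ii), take $\kappa:=d'/2$. Any vertex of a non-empty set $W$ sends weight at least $d'-|W|$ out of $W$. A $\kappa$-light set therefore has more than $d'/2$ vertices, and so $r(\kappa)\le4n/d'$. Apply Theorem \ref{weighted}(a) with $t:=\lfloor Cn/d^2\rfloor+1$. When $C$ is large in terms of $\eta$, the factor $2^{r(\kappa)}$ is absorbed by halving the exponent in $e^{-cd't}$, and the claim follows.
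\end{proof}

\section{Replacing the rows}\label{replace-sec}

In this section we prove Proposition \ref{replace}. The main step concerns a single row.

\begin{lemma}[One row]\label{onerow}
There is an absolute constant $0<\delta<1$ with the following property. Let $x\in\C^n$ have independent coordinates with $Q(x_j)\le1-p_j$, where $p_j\in[0,1]$. Then there is a random vector $y$ with independent coordinates such that $Q(y_j)\le e^{-\delta p_j}$ and, for every subspace $V\subset\C^n$,
\begin{equation}\label{mixture}
\P(x\in V)\le\eps\,\P(y\in V)+(1-\eps)e^{-\delta m},\qquad m:=\sum_{j:\,e_j\notin V}p_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $x'$ be an independent copy of $x$, so that $\P(x_j\ne x_j')\ge p_j$. When $p_j>0$, let $\zeta_j$ have the law of $x_j-x_j'$ conditioned to be non-zero. For $s>0$, let $y^{(s)}$ be the vector whose coordinates are independent walks of rates $sp_j$ with steps $\zeta_j$. (A walk of rate zero is zero.) Fix an integer $K\ge\max(1,4C_0^2/\eps^2)$, and set
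$$\tau:=\frac1{2K},\qquad\delta:=\frac\tau4,\qquad y:=y^{(\tau)}.$$
Lemma \ref{walk} gives $Q(y_j)\le e^{-\delta p_j}$.

Now fix $V$. Choose an $\R$-linear map $f:\C^n\to\R$ that vanishes on $V$, according to a non-degenerate Gaussian law on the space of such maps. Any given vector outside $V$ almost surely has non-zero image. By Fubini's theorem, we can fix $f$ so that $\P(f(y)=0)=\P(y\in V)$, and so that $f(\zeta_je_j)\ne0$ almost surely whenever $e_j\notin V$ and $p_j>0$. Then $f(y^{(s)})$ is a walk of rate $sm$. Its characteristic function is $e^{-s\psi}$, where
$$\psi(\theta):=\sum_{j:\,p_j>0}p_j\,\E\big(1-\cos(\theta f(\zeta_je_j))\big)\ge0.$$
We also have
$$\big|\E e^{i\theta f(x)}\big|^2=\prod_j\E\cos\big(\theta f((x_j-x_j')e_j)\big)\le e^{-\psi(\theta)}.$$

Recall that a real random variable $Z$ with characteristic function $\phi$ satisfies
$$\P(Z=a)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Re^{-ia\theta}\phi(\theta)\,d\theta.$$
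Put $\rho(s):=\P(f(y^{(s)})=0)$. The formula shows that $\rho(s)=Q(f(y^{(s)}))$, that $\rho$ is non-increasing, and that
$$\P(x\in V)\le\P(f(x)=0)\le\rho(1/2).$$
As $\rho(\tau)=\P(y\in V)$, it remains to compare $\rho(1/2)$ with $\rho(\tau)$.

\vskip2mm

{\it Case 1: $\tau m\ge1$.} By Lemma \ref{walk}, $\rho(\tau)\le3/4$. The variable $f(y^{(1/2)})$ is distributed as a sum of $K$ independent copies of $f(y)$. Lemma \ref{kesten} yields
$$\rho(1/2)\le2C_0K^{-1/2}\rho(\tau)\le\eps\rho(\tau).$$

{\it Case 2: $\tau m<1$.} By Lemma \ref{walk}, $\rho(\tau)\le e^{-\delta m}$. Hence
$$\rho(1/2)\le\rho(\tau)\le\eps\rho(\tau)+(1-\eps)e^{-\delta m}.$$

In both cases \eqref{mixture} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{replace}]
Let the rows of $Y$ be independent, with the laws that Lemma \ref{onerow} assigns to the rows of $A$. A row of $B$ outside $L$ lies in a given subspace $V$, up to a null event, exactly when it has no Gaussian entry in a position $j$ with $e_j\notin V$. So the right side of \eqref{mixture} is the probability that the corresponding row of $B$ lies in $V$.

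We now exchange the rows of $A$ for those of $B$, one at a time. Condition on all rows but the one being exchanged, and let $V$ be their span. The event that the rank is at most $k$ is certain if $\dim V<k$, and impossible if $\dim V>k$. If $\dim V=k$, it is the event that the remaining row lies in $V$. In no case does the exchange lower its probability.
\end{proof}

\section{Child and parent minors}\label{grow-sec}

We turn to Proposition \ref{grow}. A square submatrix $Y_{I,J}$ is the \emph{parent} of the submatrices $Y_{I\cup\{i\},J\cup\{j\}}$ with $i\notin I$ and $j\notin J$, which are its \emph{children}. The empty submatrix has determinant $1$. The next lemma is a weighted form of the parent--child lemmas in \cite[Section 4]{TV}.

\begin{lemma}[An invertible parent usually has an invertible child]\label{child}
Let $R$ be a set of rows disjoint from $I$, and $J'$ a set of columns disjoint from $J$. Condition on the rows of $Y$ outside $R$, and suppose that $\Det Y_{I,J}\ne0$. Then with probability at least $1-e^{-\delta p(R,J')}$, some child $Y_{I\cup\{i\},J\cup\{j\}}$ with $i\in R$ and $j\in J'$ is invertible.
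\end{lemma}

\begin{proof}
Condition also on $Y_{R,J}$. Expanding along row $i$, we see that the determinant of the child indexed by $(i,j)$ is $\pm y_{ij}\Det Y_{I,J}$ plus a quantity that is already known. It therefore vanishes for exactly one value of $y_{ij}$. These events are independent, and have probabilities at most $e^{-\delta p_{ij}}$.
\end{proof}

To apply this lemma repeatedly, we must keep the columns already used from filling up the neighborhood of a later row. We do so with an exponential potential, a device familiar from discrepancy theory \cite{AS}.

\begin{proof}[Proof of Proposition \ref{grow}]
Write $\beta:=p(L_0,T)$. Each row of $L_0$ sends weight less than $d/4$ to $T$. We can thus greedily form disjoint sets $R_1,\dots,R_{M_0}\subset L_0$ with $d/4\le p(R_a,T)<d/2$, leaving over rows whose total weight to $T$ is less than $d/4$. This gives
\begin{equation}\label{bundles}
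M_0\ge\frac{2\beta}d-\frac12.
\end{equation}
Let $R_{M_0+1},\dots,R_M$ be the one-element subsets of $L_1$. Then $M=M_0+|L_1|\le n$, and $p(R_a,T)\ge d/4$ for every $a$.

For $1\le a\le M$ and each row $i\in[n]$, define
$$h_a(i):=\frac{32}d\sum_{j\in T}p(R_a,j)\,p_{ij}.$$
Since $L$ is thin,
\begin{equation}\label{budget}
\sum_{a=1}^Mh_a(i)\le64\eps d=\frac d{16}.
\end{equation}

We construct invertible submatrices $Y_{I_a,J_a}$ with $I_a\subset R_1\cup\dots\cup R_a$ and $J_a\subset T$, starting from $I_0=J_0=\emptyset$. Round $a$, for $a=1,\dots,M$, runs as follows.
\begin{itemize}
\item Step 1. If $p(R_a,J_{a-1})>d/8$, then \emph{skip} the round: keep the current submatrix and go on to the next round.
\item Step 2. Otherwise, set
$$\omega_i:=\exp\Big(p(i,J_{a-1})-\sum_{b\le a}h_b(i)\Big),\qquad\Omega_j:=\sum_{i=1}^n\omega_ip_{ij},$$
and $\overline\Omega:=\frac1d\sum_{j\in T}p(R_a,j)\Omega_j$. Call a column $j\in T$ \emph{safe} if $\Omega_j\le16\overline\Omega$.
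\item Step 3. Expose the rows in $R_a$. If the current submatrix has an invertible child that uses a row of $R_a$ and a safe column, pass to the first such child. If not, keep the current submatrix and say that the round \emph{fails}.
\end{itemize}

We first show that few rounds are skipped. Consider the potential
$$\Phi_a:=\sum_{i=1}^n\exp\Big(p(i,J_a)-\sum_{b\le a}h_b(i)\Big),\qquad\Phi_0=n.$$
If $J_a=J_{a-1}$, then clearly $\Phi_a\le\Phi_{a-1}$. Suppose instead that a safe column $j$ is added. We use $e^x\le1+2x$ on $[0,1]$, together with the identity $\sum_i\omega_ih_a(i)=32\overline\Omega$, to get
$$\Phi_a=\sum_i\omega_ie^{p_{ij}}\le\sum_i\omega_i+2\Omega_j\le\sum_i\omega_i(1+h_a(i))\le\sum_i\omega_ie^{h_a(i)}=\Phi_{a-1}.$$
So $\Phi_a\le n$ throughout. By \eqref{budget}, every row $i$ satisfies
$$p(i,J_a)\le\log n+\frac d{16}\le\frac d8$$
at all times. Hence no round with $a>M_0$ is skipped. If $k$ of the first $M_0$ rounds are skipped, then
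$$\frac{kd}8\le p(L,J_{M_0})\le2\eps d\,M_0,$$
and so $k\le M_0/4$.

Next we show that few rounds fail. Take a round that is not skipped. By Markov's inequality, the unsafe columns of $T$ receive weight at most $d/16$ from $R_a$. The set $J'$ of safe columns outside $J_{a-1}$ therefore satisfies
$$p(R_a,J')\ge\frac d4-\frac d8-\frac d{16}=\frac d{16}.$$
This set is determined by the earlier rounds. By Lemma \ref{child}, the round fails with conditional probability at most $e^{-\delta d/16}$. If $X$ denotes the number of failed rounds, it follows that
\begin{equation}\label{moment}
\E e^{\delta dX/32}\le\big(1+e^{-\delta d/32}\big)^n\le2,
\end{equation}
since $d\ge C\log n$.

Every round that neither fails nor is skipped enlarges the submatrix. By \eqref{bundles},
$$\rank Y_{L,T}\ge|L_1|+\frac34M_0-X\ge|L_1|+\frac{3\beta}{2d}-\frac12-X.$$
The event in the proposition thus implies $X\ge u$, and we conclude by \eqref{moment} and Markov's inequality.
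\end{proof}

\section{Counting cuts}\label{cut-sec}

\begin{proof}[Proof of Proposition \ref{count}]
The cut function of any weighted graph obeys
$$\partial(W\setminus W')+\partial(W'\setminus W)\le\partial W+\partial W'.$$
If two distinct inclusion-minimal $\kappa$-light sets $W,W'$ were to meet, one of $W\setminus W'$ and $W'\setminus W$ would be a smaller $\kappa$-light set. The minimal $\kappa$-light sets are therefore disjoint. Choose one vertex from each of them to form a set $F$. Then $1\le|F|\le r(\kappa)$, and every $\kappa$-light set meets $F$. After $F$ is contracted to a single vertex, all cuts have weight at least $\kappa$.

Now classify the sets $W$ with $\partial W\le s\kappa$ according to $W\cap F$. There are at most $2^{r(\kappa)}$ classes. Fix a member $W_0$ of one class. For any other member $W$, the symmetric difference $W\triangle W_0$ is non-empty, avoids $F$, and has boundary at most $2s\kappa$. It is thus the side not containing $F$ of a cut of weight at most $2s\kappa$ in the contracted graph. By Lemma \ref{karger}, the class has at most $1+(2n)^{4s}$ members, and the proposition follows.
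\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{weighted}.

\section{The magnitude of the determinant}

Theorem \ref{weighted} allows entries that are very often zero. Combined with the integrality of the determinant, this gives a quantitative bound.

\begin{corollary}\label{magnitude}
There is an absolute constant $c>0$ for which the following holds. Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side, whose components are $\kappa$-edge-connected. Let $A$ have independent uniform signs on $G$ and zeros elsewhere. Then for every fixed real matrix $M$ and every positive integer $m$ with $m^2\le c\kappa/\log n$,
$$\P\big(|\Det(M+A)|\le m^n\big)\le4e^{-cd/m^2}.$$
\end{corollary}

Hadamard's inequality gives $|\Det A|\le d^{n/2}$. So if $\kappa=d^{1-o(1)}$ and $\log d/\log\log n\to\infty$, then $|\Det A|=d^{(1/2+o(1))n}$ with probability $1-o(1)$.

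\begin{proof}
Put $\lambda:=1/(4m^2)$. Let $Z$ be the integer matrix whose entries on $G$ are independent walks of rate $\lambda$ with steps $\pm1$, and whose other entries are zero. Since $|\sin mx|\le m|\sin x|$,
\begin{equation}\label{cosine}
|\cos x|\le e^{-(\sin^2x)/2}\le e^{-\lambda(1-\cos2mx)}.
\end{equation}
The right side is the characteristic function of an entry of $2mZ$ on $G$.

Let $D_k$ be the determinant of the matrix that takes its first $k$ rows from $2mZ$ and its other rows from $M+A$. Condition on all rows except the $k$-th, and expand along that row. Applying \eqref{cosine} to each of its entries on $G$, we find that
$$\big|\E e^{i\theta D_{k-1}}\big|\le\E e^{i\theta D_k}$$
for all real $\theta$, the right side being real and non-negative. We chain these inequalities and average over a centered Gaussian $\theta$ of variance $m^{-2n}$. As $D_n=(2m)^n\Det Z$ and $\Det Z$ is an integer, we obtain
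$$\P(|D_0|\le m^n)\le e^{1/2}\,\E e^{-D_0^2/(2m^{2n})}\le e^{1/2}\big(\P(\Det Z=0)+e^{-4^n/2}\big).$$
By Lemma \ref{walk}, $Z$ has the profile equal to $\lambda/4$ on $G$ and zero elsewhere. This profile has degree $d/(16m^2)$, and its components are $\kappa/(16m^2)$-edge-connected. Theorem \ref{weighted}(b) now finishes the proof.
\end{proof}

\section{Examples}\label{examples}

It remains to justify Remark \ref{sharp}.

\begin{proposition}\label{chains}
Let $k,\ell\ge1$ be integers, and let $d\ge\max(3,2k)$ be a multiple of $k$. There is a $k$-edge-connected $d$-regular bipartite graph $G$ with $n=1+\ell d^2/k$ vertices on each side and with the following property. If $A$ has independent uniform $\{0,1\}$ entries on $G$ and zeros elsewhere, then
$$\P(\Det A=0)\ge\big(1-(1-2^{-k})^\ell\big)^{d/k}.$$
\end{proposition}

\begin{proof}
A \emph{block} is a copy of $K_{d,d}$ from which a matching of size $k$ has been removed. The $k$ rows and $k$ columns of that matching are called \emph{deficient}. Take one row $v$, one column $v'$, and $d/k$ sequences of $\ell$ blocks each. Within each sequence, add three kinds of \emph{links}, each consisting of $k$ edges:
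\begin{itemize}
\item join $v$ to the deficient columns of the first block;
\item match the deficient rows of each block to the deficient columns of the next;
\item join the deficient rows of the last block to $v'$.
\end{itemize}
The resulting graph is $d$-regular. Each block contains $K_{d,d}$ minus a perfect matching, and so is $(d-1)$-edge-connected. A cut that splits no block contains a whole link. Thus $G$ is $k$-edge-connected.

In any perfect matching, $v$ is matched into the first block of some sequence. That block is then short of a column, so one of its rows must be matched along the next link. Continuing in this way, we see that the matching meets every link of the sequence. Hence $\Det A=0$ unless, in some sequence, every link carries a non-zero entry. For a given sequence this has probability at most $(1-2^{-k})^\ell$, and different sequences are independent.
\end{proof}

The three assertions of Remark \ref{sharp} come from the following choices.
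\begin{itemize}
\item Take $d=k2^k$ and $\ell=4^k$ with $k\to\infty$. Then $n=1+k16^k$, and $A$ is singular with probability at least $1-2^ke^{-2^k}$.
\item Take $k=1$ and let $\ell\to\infty$ slowly. Then $d=\sqrt{(n-1)/\ell}$, and $A$ is singular with probability at least $(1-2^{-\ell})^d=e^{-o(d)}$.
\item Take $k=1$ and $\ell=\lceil2\log_2d\rceil$. Then $d=\Theta(\sqrt{n/\log n})$, and $A$ is singular with probability at least $1-1/d$.
\end{itemize}
Disjoint unions of the last example have expected corank $\Omega(n/(d^2\log d))$. So the corank bound in Theorem \ref{main}(ii) is also sharp, up to a logarithmic factor.

\end{document}
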